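\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Slit Mapping Techniques for the Narrow Escape Problem\\ in Arbitrary Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a smooth planar domain $\Om$, a reflected Brownian particle needs a mean time $\frac{|\Om|}{\pi}\ln\frac2\ep+O(1)$ to find an absorbing boundary arc of length $2\ep$. We study this law when nothing is assumed about the regularity or the connectivity of $\Om$. For every bounded planar domain, and at almost every boundary point for harmonic measure, we show that the escape time lies asymptotically between $\frac{|\Om|}{2\pi}$ and $\frac{|\Om|}{\pi}$ times the logarithm of the inverse capacity of the target. Both constants are optimal. For one-sided targets in any countably connected domain, the classical formula holds with a remainder $O(\sqrt{\ln(1/\ep)\ln\ln\ln(1/\ep)})$, and this order cannot be improved. In Sobolev extension domains with uniformly perfect boundary it holds with one new term, the modulus of the loops around the target. The proofs compare the radial and circular slit mappings of $\Om$ along a Brownian path.
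\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35B40, 35J25, 30C35, 30C85, 60J65}

\section{Introduction}

Many processes in a cell are timed by the search of a diffusing molecule for a small absorbing site on an otherwise reflecting wall. The mean duration of the search is called the narrow escape time. Real compartments have rough walls and contain obstacles of many sizes, so one would like to know how much of the theory depends on the smoothness of the domain.

If the particle moves in a bounded domain $\Om\subset\R^2$, its escape time $u_\ep$ solves $\Delta u_\ep=-1$, with a Dirichlet condition on the target and a Neumann condition on the rest of $\p\Om$. For a simply connected domain of class $\mathcal C^2$ and an arc of center $x^*$ and length $2\ep$, Ammari, Kalimeris, Kang and Lee \cite[Theorem 3.1]{AKKL} obtained
\begin{equation}\label{classical}
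u_\ep(x)=\frac{|\Om|}{\pi}\ln\frac2\ep+\Phi_\Om(x,x^*)+O(\ep),
\end{equation}
with a corrector $\Phi_\Om$ built from the Neumann function. The number $\pi$ is the opening angle of $\Om$ at $x^*$, and $\ep/2$ is, to first order, the logarithmic capacity of the arc. Corners and cusps change the leading term \cite{SSH}, so no such formula can hold at every point of a rough boundary.

Here we allow $\Om$ to be an arbitrary bounded domain. The target is $E_\ep=\p\Om\cap\overline{B(x^*,\ep)}$, and $x^*$ is typical for harmonic measure. Put
\[
\Lambda(\ep)=\sqrt{\ln\tfrac1\ep\;\ln\ln\ln\tfrac1\ep},
\]
and let $M_\ep\ge0$ be the conformal modulus of the closed curves in $\Om\setminus B(x^*,\ep)$ that wind around $x^*$. Our main result, Theorem \ref{thm:main}, states that for almost every $x^*$ and all small $\ep$,
\begin{equation}\label{intro}
(1-o(1))\frac{|\Om|}{2\pi}\ln\frac1{\cp E_\ep}\le u_\ep(x)\le
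\frac{|\Om|}{\pi}\Big(\ln\frac1{\cp E_\ep}-\pi M_\ep+9\Lambda(\ep)\Big).
\end{equation}
So, at a typical point and to leading order, no arrangement of walls and obstacles makes the escape slower than through a smooth target of the same capacity, or more than twice as fast. We then show that the upper bound becomes an asymptotic formula, with a corrector as in \eqref{classical}, in two settings. The first is that of Sobolev extension domains with uniformly perfect boundary, of any connectivity (Theorem \ref{thm:ext}). The second is that of all countably connected domains, with a target that absorbs from one side (Theorem \ref{thm:count}). Examples show that the two leading constants and the order $\Lambda(\ep)$ are optimal, that $M_\ep$ cannot be omitted, and that equality fails if no hypothesis is made (Theorem \ref{thm:sharp}).

Formula \eqref{classical} was derived by matched asymptotics in \cite{PWPK}; see \cite{HS} for a survey. Further rigorous expansions for smooth planar domains are given in \cite{CF}, \cite{CLNV} and \cite{DLNN}, and the disk was solved exactly in \cite{CC}. The closest earlier work is that of Grebenkov \cite{Gr}. For an arc on the boundary of a simply connected domain, he used the Riemann map to express the escape time through the harmonic measure of the arc, and he pointed out the relevance of Makarov's theorem \cite{Ma}. The simply connected case of our results is in essence a combination of these two works, and the function $\Lambda$ is Makarov's. For infinitely connected domains this route is closed. Jones and Wolff \cite{JW} bounded the dimension of harmonic measure in any planar domain, but harmonic measure no longer determines the escape time. For instance, a Cantor set can carry harmonic measure and be invisible to the Neumann problem.

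We use instead the two classical maps of $\Om$ onto the plane with radial slits and with circular slits. The first encodes the Neumann function, and the second encodes $M_\ep$. It follows from identities of Garabedian and Schiffer \cite{GS} that the logarithm of the product of their derivatives at their common zero is harmonic in the position of that zero. We bound its gradient by the metric of Schiffer's span \cite{Sch}, adapting the square-root argument of Bieberbach, and we follow it along a Brownian path. Brownian motion was used to prove Makarov's law in the disk by Lyons \cite{Ly}.

Section 2 sets up the problem and collects what we need about Neumann functions and slit mappings. Section 3 derives the estimates for the escape time and gives the examples. Section 4 concerns the principal eigenvalue. A few closing remarks are made in Section 5.

\section{Formulation of the problem}

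\subsection{Physical background}

Let $\Om\subset\R^2=\C$ be a bounded connected open set. After a translation and a dilation we may assume that $B(0,4)\subset\Om$. We write $\|\cdot\|$ for the norm of $L^2(\Om)$ and $\cp$ for logarithmic capacity. Integrals without a specified domain are area integrals over $\Om$. Fix a smooth radial probability density $\eta$ supported in $B(0,1)$. The space
\[
\cD=\{v\in H^1_{\rm loc}(\Om):\nabla v\in L^2(\Om)\}
\]
is a Hilbert space with squared norm $\|\nabla v\|^2+(\int\eta v)^2$.

Let $x^*\in\p\Om$ and $0<\ep<1$, and suppose that $E_\ep=\p\Om\cap\overline{B(x^*,\ep)}$ has positive capacity. A wall may have several sides. We therefore choose a nonempty union $D$ of components of $\Om\cap B(x^*,\ep)$, and let the particle be absorbed when it reaches $E_\ep$ from $D$. Let $V_0$ be the set of $v\in\cD$ that vanish on the intersection of $D$ with some neighborhood of $E_\ep$, and let $V$ be its closure in $\cD$. Both spaces contain $\mathcal C_c^\infty(\Om)$, and both are stable under $v\mapsto|v|$ and $v\mapsto(v-t)_+$ for $t\ge0$. If $v\in V_0$, the function $\tilde v$ equal to $v$ in $D$ and to $0$ elsewhere belongs to $H^1(B(x^*,\ep))$ and vanishes near $E_\ep$.

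\begin{lemma}\label{lem:disk}
Let $B$ be a disk of radius $\ep$, and let $v\in H^1(B)$ vanish near a compact set $E\subset\overline B$ of positive capacity. If $\mu\le r^{-2}$ is a probability density on $B$, then, with an absolute constant $C$,
\[
\Big(\int_Bv\mu\Big)^2\le\frac1\pi\Big(\ln\frac{\ep}{\cp E}+\ln\frac\ep r+C\Big)\int_B|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit disk and, by dilating and mollifying, that $v$ is smooth. The Neumann kernel $\mathcal N(z,\xi)=-\frac1{2\pi}\ln(|z-\xi||1-z\bar\xi|)$ satisfies
\[
-\tfrac1\pi\ln2\le\mathcal N(z,\xi)\le-\tfrac1\pi\ln|z-\xi|.
\]
Let $\nu$ be $\mu$ minus the equilibrium measure of $E$, and let $U$ be its $\mathcal N$-potential. Then $\int_B v\mu=\int v\,d\nu=\int_B\nabla U\cdot\nabla v$, and
\[
\int_B|\nabla U|^2=\iint\mathcal N\,d\nu\,d\nu\le\frac1\pi\Big(\ln\frac1{\cp E}+\ln\frac1r+C\Big).\qedhere
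\]
\end{proof}

Apply the lemma to $\tilde v$, with $\mu$ supported in a small disk in $D$, and use Poincar\'e's inequality in a smooth subdomain of $\Om$. This shows that $\|\nabla v\|$ is an equivalent norm on $V$. For bounded $f$ with compact support in $\Om$, let $\cG f\in V$ solve
\[
\int\nabla\cG f\cdot\nabla v=\int fv\qquad\text{for all }v\in V.
\]
The operator $\cG$ is symmetric and preserves positivity. The \emph{escape time} $u$ is the increasing limit of $\cG f$ as $f\uparrow1$. For a Lipschitz domain and $D=\Om\cap B(x^*,\ep)$, it is the usual weak solution of
\[
\Delta u=-1\ \text{in }\Om,\qquad u=0\ \text{on }E_\ep,\qquad \frac{\p u}{\p\nu}=0\ \text{on }\p\Om\setminus E_\ep .
\]

Put $g=\cG\eta$, and define the \emph{resistance} of the target by
\begin{equation}\label{res}
R=\sup_{v\in V_0\setminus\{0\}}\frac{(\int\eta v)^2}{\|\nabla v\|^2}=\int\eta g=\|\nabla g\|^2 .
\end{equation}
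Below, $C$ and $c_0$ denote positive constants independent of $\ep$ and $D$.

\begin{lemma}\label{lem:res}
The escape time is finite and $u(0)=\int g+\frac14\int\eta|z|^2$. Moreover,
\[
R\ge\frac1{2\pi}\ln\frac1{\cp E_\ep}-C,\qquad u(0)\le|\Om|R+C,\qquad \lim_{\ep\to0}\frac{u(0)}{R}=|\Om| .
\]
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $g$ on $\overline{B(0,1)}$. Testing with $(g-m)_+$ gives $0\le g\le m$. The nonnegative function $m-g$ has Laplacian $\eta$ and vanishes at a point of $\overline{B(0,1)}$. By Harnack's inequality it is bounded on each compact subset of $\Om$, uniformly in $\ep$. In particular $R\le m\le R+C$. By symmetry $\int\eta u=\int g<\infty$. Hence $u$ is finite and $u+|z|^2/4$ is harmonic, which gives the formula for $u(0)$ and its upper bound.

Let $U$ be the logarithmic equilibrium potential of a small closed neighborhood $E'$ of $E_\ep$, and let $L=\ln(1/\cp E')$. Then $v=L-U$ lies in $V_0$, $\int\eta v\ge L-C$, and $\|\nabla v\|^2\le2\pi L+C$. Letting $E'$ decrease to $E_\ep$ gives the lower bound for $R$. So $R\to\infty$, and $g/R\to1$ pointwise and boundedly. The limit follows.
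\end{proof}

\subsection{Neumann functions}

Let $\cA$ be the Hilbert space of holomorphic functions on $\Om$ with $f(0)=0$ and $f'\in L^2(\Om)$, with the product $\langle f_1,f_2\rangle=\frac1\pi\int f_1'\overline{f_2'}$. For $w\in\Om$ define $k_w,l_w\in\cA$ by requiring, for all $f\in\cA$,
\begin{equation}\label{kl}
\langle k_w,f\rangle=\overline{f(w)},\qquad
\langle l_w,f\rangle=\overline{f(w)}+\frac1\pi\int\Big(\frac1{z-w}-\frac1z\Big)\overline{f'(z)} .
\end{equation}
Set
\[
\rho(w)=k_w(w)+\re l_w(w),\qquad\rho^*(w)=k_w(w)-\re l_w(w),\qquad
c(w)=\sup_{\langle f,f\rangle=1}|f'(w)| .
\]
Taking $f$ proportional to $z$ shows that $c\ge(\pi/|\Om|)^{1/2}$. In an orthonormal basis $(e_j)$ we have $k_w(w)=\sum|e_j(w)|^2$ and $c^2=\sum|e_j'|^2$. The $\bar w$-derivatives of the two terms defining $\langle l_w,f\rangle$ cancel, so $l_w(z)$ is holomorphic in both variables. Therefore
\begin{equation}\label{lap}
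\Delta\rho=\Delta\rho^*=4c^2,\qquad\rho(0)=\rho^*(0)=0 .
\end{equation}
For $w\ne0$ put
\[
F_w=\Big(\frac1z-\frac1w\Big)e^{-l_w-k_w},\qquad F_w^*=\Big(\frac1z-\frac1w\Big)e^{-l_w+k_w},\qquad N_w=-\ln|F_w| .
\]
Then
\begin{equation}\label{der}
|F_w'(w)|=|w|^{-2}e^{-\rho(w)},\qquad|(F_w^*)'(w)|=|w|^{-2}e^{\rho^*(w)} .
\end{equation}

We call a domain \emph{regular} if it is bounded by finitely many disjoint analytic Jordan curves. Fix an increasing exhaustion of $\Om$ by regular domains $\Om_j\supset B(0,3)$. The next lemma is classical in substance; see \cite{GS} and \cite[Chapter VII]{Ne}.

\begin{lemma}\label{lem:slit}
The maps $F_w$ and $F_w^*$ are univalent, $\re k_w(z)$ and $\re l_w(z)$ are symmetric in $z$ and $w$, and
\begin{equation}\label{neu}
\int\nabla N_w\cdot\nabla v=2\pi\big(v(w)-v(0)\big)
\end{equation}
for all $v\in\cD$ that are Lipschitz near $0$ and $w$. For a regular domain, $F_w$ and $F^*_w$ omit finitely many slits, which are respectively radial and circular about the origin. The objects $k_w$, $l_w$ and $c(w)$ of $\Om_j$ converge to those of $\Om$, the first two locally uniformly.
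\end{lemma}

\begin{proof}
Suppose first that $\Om$ is regular. By Koebe's theorem \cite[Chapter VII]{Ne} there are a radial slit map $F$ and a circular slit map $F^*$, both vanishing at $w$ and of the form $1/z+O(1)$ at $0$. Their quotients by $1/z-1/w$ have winding number zero on each boundary curve. So they can be written as above, with some $k,l\in\cA$ in place of $k_w,l_w$.

The function $-\ln|F|$ has zero normal derivative, which gives \eqref{neu}. The function $\ln|F^*|$ is constant on each boundary curve, and $\re f$ has no flux through these curves when $f\in\cA$. Green's formula, applied to $\re f$ and $\re(if)$, thus yields
\[
\frac1\pi\int\frac{F'}{F}\,\overline{f'}=-2\overline{f(w)},\qquad
\frac1\pi\int\frac{(F^*)'}{F^*}\,\overline{f'}=0 .
\]
These relations are equivalent to \eqref{kl}, so $k=k_w$ and $l=l_w$. Since $N_w-\ln|z|$ vanishes at $0$, Green's formula also gives $N_w(z)=N_z(w)$. As $k_w(z)=\overline{k_z(w)}$, the symmetry follows.

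In general, the derivatives of the functions $k_w,l_w$ of $\Om_j$, extended by zero, are bounded in $L^2(\Om)$. Every weak limit satisfies \eqref{kl} in $\Om$. So they converge weakly, hence locally uniformly. The identity \eqref{neu} and the symmetry pass to the limit, and so does univalence, by Hurwitz's theorem. The numbers $c(w)$ of $\Om_j$ decrease, and a normal family argument for the extremal functions identifies their limit.
\end{proof}

We set $N_w(w)=+\infty$ and $N_w(0)=-\infty$, and record two consequences. By univalence, $N_w$ is bounded away from $0$ and $w$, and
\begin{equation}\label{energy}
\int_{\{a<N_w<b\}}|\nabla N_w|^2\le2\pi(b-a).
\end{equation}
Also,
\begin{equation}\label{conn}
\text{the sets }\{N_w>a\}\ni w\text{ and }\{N_w<a\}\ni0\text{ are connected.}
\end{equation}
Indeed, if a component contained neither pole, we could take $v=N_w-a$ on it and $v=0$ elsewhere in \eqref{neu}, and $N_w$ would be constant there.

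The Neumann function controls the dependence of $u$ on the starting point. For $y\in\Om$ let $\eta_y$ be a smooth probability density, radial about $y$ and supported in a disk compactly contained in $\Om$, with $\eta_0=\eta$. The function $\psi_y=\eta_y*\ln|\cdot|-\ln|\cdot-y|$ is supported in the same disk, and $\Delta\psi_y=2\pi(\eta_y-\delta_y)$.

\begin{lemma}\label{lem:start}
For $y\in\Om\setminus\{0\}$ there is a function $p$ with $\inf_DN_y\le p\le\sup_DN_y$ such that
\[
u(y)-u(0)=\frac1{2\pi}\int(N_y-p).
\]
In particular, $u(y)-u(0)$ stays bounded as $\ep\to0$.
\end{lemma}

\begin{proof}
Since $\int\psi_y=\frac\pi2\int\eta_y|z-y|^2$, the argument of Lemma \ref{lem:res} gives $2\pi u(y)=\int(2\pi\cG\eta_y+\psi_y)$. So the formula holds with
\[
p=N_y-\psi_y+\psi_0-2\pi\cG(\eta_y-\eta)\in\cD .
\]
By \eqref{neu}, $\int\nabla p\cdot\nabla v=0$ for all $v\in V$. If $N_y\le t$ on $D$, then $(p-t)_+\in V$, as one sees by approximating $\cG(\eta_y-\eta)$ by elements of $V_0$. Testing with this function gives $p\le t$. The lower bound is proved in the same way.
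\end{proof}

\subsection{A distortion estimate for slit mappings}

Let $G\ni\infty$ be a regular domain. Let $\Sigma(G)$ be the class of univalent maps $T(\zeta)=\zeta+a(T)/\zeta+\cdots$ on $G$. Let $S(G)$ be the supremum of $|a|^2$ over holomorphic functions $f=a_0+a/\zeta+\cdots$ on $G$ with $\int_G|f'|^2=\pi$. We use the following theorem of Gr\"otzsch and Schiffer; see \cite{Sch}, \cite{AB} and \cite[Chapter VII]{Ne}. The number $2S(G)$ is the span of $G$.
\begin{itemize}
\item The coefficients $a(T)$, $T\in\Sigma(G)$, fill a closed disk of radius $S(G)$.
\item Every $T\in\Sigma(G)$ omits a set of area at most $\pi S(G)$. If $P,Q\in\Sigma(G)$ are the unique horizontal and vertical slit maps, then $(P+Q)/2$ belongs to $\Sigma(G)$ and omits exactly this area.
\end{itemize}
From it we deduce a form of Koebe's distortion theorem in which $1/c(w)$ replaces the distance from $w$ to the boundary.

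\begin{lemma}\label{lem:dist}
If $F$ is meromorphic and univalent in $\Om$ and finite at $w$, then
\begin{equation}\label{dist}
\Big|\frac{F'(w)}{F(z)-F(w)}+\frac{F''(w)}{2F'(w)}-\frac1{z-w}\Big|\le4c(w),\qquad z\in\Om\setminus\{w\}.
\end{equation}
Consequently,
\begin{equation}\label{grad}
|\nabla\rho|\le8c,\qquad|\nabla\rho^*|\le8c .
\end{equation}
\end{lemma}

\begin{proof}
By exhaustion we may assume in \eqref{dist} that $\Om$ is regular. Its image $G$ under $\zeta=1/(z-w)$ has $S(G)=c^2$, where $c=c(w)$. The first two terms in \eqref{dist} define a map $T\in\Sigma(G)$. We must show that $|T(\zeta_0)-\zeta_0|\le4c$ for each finite $\zeta_0\in G$.

The set $G'=\{s:\zeta_0+s^2\in G\}$ is connected, because $\zeta_0\in G$. It is a regular domain, symmetric under $s\mapsto-s$. By uniqueness its parallel slit maps are odd, and so is their half-sum $T_0$. Hence $T_0(s)^2$ is a univalent function of $\zeta=\zeta_0+s^2$, and it belongs to $\Sigma(G)$ up to an additive constant. The set $Y$ that it omits has area at most $\pi c^2$. The map $T_0$ omits exactly the square roots of the points of $Y$. Therefore
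\[
\pi S(G')=\frac12\int_Y\frac1{|\xi|}\le\frac12\int_{B(0,c)}\frac1{|\xi|}=\pi c .
\]

A conformal map fixing $\infty$ preserves winding numbers about points of its domain. So the quotient $(T(\zeta)-T(\zeta_0))/(\zeta-\zeta_0)$ has a single-valued square root in $G$. It follows that
\[
\sqrt{T(\zeta_0+s^2)-T(\zeta_0)}=s+\frac{\zeta_0-T(\zeta_0)}{2s}+\cdots
\]
is an odd univalent function on $G'$. Comparing its coefficient with that of the identity, we get $\frac12|\zeta_0-T(\zeta_0)|\le2S(G')\le2c$. This proves \eqref{dist}.

Now let $F=(1/z-1/w)e^{h}$ be $F_w$ or $F_w^*$. Taking $z=0$ in \eqref{dist} gives
\begin{equation}\label{pre}
|h'(w)|=\Big|\frac{F''(w)}{2F'(w)}+\frac1w\Big|\le4c(w).
\end{equation}
By the symmetry in Lemma \ref{lem:slit}, the corresponding gradient in \eqref{grad} has length $2|h'(w)|$. The case $w=0$ follows by continuity.
\end{proof}

Suppose that $|w|\ge3$ and $0<r\le1/(16c(w)+2)$, and let $F$ be $F_w$ or $F_w^*$. By \eqref{dist} and \eqref{pre},
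\[
\Big|\frac{F'(w)}{F(z)}-\frac1{z-w}\Big|\le8c(w)+1\le\frac1{2r},
\]
and so
\begin{equation}\label{local}
|F|\le2r|F'(w)|\ \text{ in }\Om\cap B(w,r),\qquad
|F|>\tfrac13r|F'(w)|\ \text{ in }\Om\setminus B(w,r/2).
\end{equation}
Koebe's theorems, applied to the univalent function $1/F=z+\cdots$ on $B(0,3)$, give
\begin{equation}\label{koebe}
|F|\le4\ \text{ in }\Om\setminus B(0,1),\qquad
|F|\ge\tfrac49\ \text{ and }\ \big|\nabla\ln|zF|\big|\le C\ \text{ in }B(0,1).
\end{equation}
Comparing \eqref{local} and \eqref{koebe} at $z=1$, we find $r|F'(w)|<12$. Take $F=F_w^*$ and the largest admissible $r$, and use \eqref{der}. Since $c$ is bounded below and $\rho^*$ is bounded on $B(0,3)$, we obtain
\begin{equation}\label{rhostar}
\rho^*\le\ln c+C\quad\text{in }\Om .
\end{equation}

\section{Narrow escape of a free Brownian particle}

Let $X_t$ be a Brownian motion in the plane with generator $\Delta$, started at $0$. Let $\tau$ be its exit time from $\Om$. The law of $x^*=X_\tau$ is harmonic measure, and \emph{for almost every $x^*$} will mean almost surely. This notion does not depend on the starting point. Harmonic measure does not charge polar sets, so almost surely $\cp E_\ep>0$ for all $\ep$.

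We consider two targets. The \emph{full target} has $D=\Om\cap B(x^*,\ep)$, and we denote its escape time and resistance by $u_\ep$ and $R_\ep$. The \emph{one-sided target} has $D=D_\ep$, the component of $\Om\cap B(x^*,\ep)$ that contains $X_t$ for $t<\tau$ close to $\tau$. For it we write $u_\ep^s$ and $R_\ep^s$. By \eqref{res}, $R_\ep\le R_\ep^s$. The two targets coincide for small $\ep$ when $\p\Om$ is smooth.

Throughout this section
\[
n=\ln\frac1\ep,\qquad r=\frac{\ep}{n^2},\qquad\Lambda=\Lambda(\ep)=\sqrt{n\ln\ln n}.
\]
We always take $\ep$ small enough. Constants may depend on the path, but not on $\ep$.

\subsection{A typical boundary point}

We first find a point near $x^*$ at which $\rho$ and $\rho^*$ nearly agree.

\begin{lemma}\label{lem:point}
Almost surely, for every small $\ep$ there is a point $w\in D_\ep$ such that
\[
|w-x^*|<\frac\ep2,\qquad c(w)\le\frac{n^{3/2}}{\ep},\qquad|\rho(w)-\rho^*(w)|\le(16+o(1))\Lambda .
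\]
\end{lemma}

\begin{proof}
For $t<\tau$ put $A_t=4\int_0^tc(X_s)^2ds$. By It\^o's formula, \eqref{lap} and \eqref{grad}, the processes
\[
\rho^*(X_t)-A_t\qquad\text{and}\qquad(\rho-\rho^*)(X_t)
\]
are local martingales starting at $0$, with quadratic variations at most $32A_t$ and $128A_t$. Each is a time change of a standard linear Brownian motion $W$, and the law of the iterated logarithm gives
\begin{equation}\label{lil}
\sup_{s\le T}|W_s|\le(1+o(1))\sqrt{2T\ln\ln T}\qquad(T\to\infty).
\end{equation}
We apply this to the first martingale and use \eqref{rhostar}. Almost surely, for each $0<\alpha<1$,
\begin{equation}\label{clock}
\alpha A_t\le\ln c(X_t)+C_\alpha,\qquad t<\tau .
\end{equation}
With $\alpha=1/2$ this gives $dA_t/dt\ge c_0e^{A_t}$. Integrating from $t$ to $\tau$, we obtain $e^{-A_t}\ge c_0(\tau-t)$.

Let $\delta=\ep^2/n^2$. Then $A_{\tau-\delta}\le3n$, so there is $t\in[\tau-2\delta,\tau-\delta]$ with $4\delta\,c(X_t)^2\le3n$. The point $w=X_t$ satisfies the bound on $c$. By L\'evy's modulus of continuity,
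\[
|X_s-x^*|\le C\sqrt{\delta\ln(1/\delta)}<\ep/2,\qquad t\le s\le\tau .
\]
This gives the first bound and shows that $w\in D_\ep$. Finally, \eqref{clock} now yields $A_t\le(1+o(1))n$. The last bound follows from \eqref{lil} for the second martingale, with $T=(128+o(1))n$.
\end{proof}

From now on $w$ is this point. Since $rc(w)\le n^{-1/2}$, the estimates \eqref{local} hold with radius $r$ and also with radius $9r$. Define the positive numbers
\[
\beta=\ln\frac{12}{r|F_w'(w)|},\qquad\beta^*=\ln\frac{12}{r|(F_w^*)'(w)|}.
\]
By \eqref{der} and Lemma \ref{lem:point},
\begin{equation}\label{dual}
|\beta+\beta^*-2n|\le(16+o(1))\Lambda .
\end{equation}

The number $\beta^*$ has a geometric meaning. The modulus of a family of rectifiable curves is the infimum of $\int_{\C}\varrho^2$ over Borel functions $\varrho\ge0$ whose integral along each curve of the family is at least $1$. It is monotone, subadditive and conformally invariant. Recall that $M_\ep$ is the modulus of the closed curves in $\Om\setminus B(x^*,\ep)$ with nonzero winding number about $x^*$.

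\begin{lemma}\label{lem:loops}
We have $\beta^*=2\pi M_\ep+O(\ln n)$.
\end{lemma}

\begin{proof}
The curves in $\Om$ of length at least $1$ have modulus at most $|\Om|$. A shorter curve $\gamma$ of the family stays in $B(x^*,1)$, and it winds about $w$ but not about $0$. So $F_w^*(\gamma)$ winds about the origin. By \eqref{local} and \eqref{koebe} it lies in the annulus $4e^{-\beta^*}\le|\xi|\le4$. Hence $M_\ep\le\beta^*/2\pi+|\Om|$.

For the converse we use the circular slit map of $\Om_j$, with $j$ so large that \eqref{local} holds for it and the corresponding number $\beta_j^*$ is within $1$ of $\beta^*$. All but finitely many of the circles $|\xi|=s$ with $24e^{-\beta_j^*}<s<4/9$ lie in its image. Their preimages form a family of modulus at least $\beta^*/2\pi-C$. Each of them is a Jordan curve in $\Om$ that avoids $B(w,r)$ and $B(0,1)$ and winds about $w$ or about $0$.

The curves that wind about $0$ have length at least $1$. Along those that wind about $w$ and meet $B(x^*,\ep)$, the function $|z-w|^{-1}\mathbf 1_{\{r\le|z-w|\le4\ep\}}$ has integral at least $\ln2$. Their modulus is thus $O(\ln(\ep/r))=O(\ln n)$. The remaining curves belong to the family that defines $M_\ep$, and subadditivity completes the proof.
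\end{proof}

Together with \eqref{dual}, this gives
\begin{equation}\label{beta}
\Big|\frac\beta2-(n-\pi M_\ep)\Big|\le(8+o(1))\Lambda .
\end{equation}

\subsection{A single small target in an arbitrary domain}

We now bound $R^s_\ep$ in terms of $\beta$. Write $N=N_w$. The set $\{|F_w|<3r|F_w'(w)|\}$ is connected, by \eqref{conn}. By \eqref{local}, with radii $r$ and $9r$, it contains $\Om\cap B(w,r)$ and lies in $B(w,9r/2)\subset B(x^*,\ep)$. Hence
\[
\Om\cap B(w,r)\subset D_\ep .
\]

Let $v\ge0$ belong to the space $V_0$ of the one-sided target. Let $t\ge0$ be a median of $\tilde v$ on $B(w,r)$, and split $v=v_1+v_2$ with
\[
v_1=\min(v,t),\qquad v_2=(v-t)_+,\qquad\|\nabla v\|^2=\|\nabla v_1\|^2+\|\nabla v_2\|^2 .
\]
The function $\tilde v_1$ equals $t$ on a set of area at least $\pi r^2/2$. Lemma \ref{lem:disk}, with $\mu$ uniform on that set, gives
\begin{equation}\label{v1}
\Big(\int\eta v_1\Big)^2\le t^2\le\frac1\pi\Big(\ln\frac{\ep}{\cp E_\ep}+2\ln n+C\Big)\|\nabla v_1\|^2 .
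\end{equation}

The function $\tilde v_2$ vanishes on half of $B(w,r)$, so $\int_{B(w,r)}\tilde v_2^2\le Cr^2\|\nabla v_2\|^2$. Let $0\le\chi\le1$ vanish on $B(w,r/2)$, equal $1$ outside $B(w,r)$, and satisfy $|\nabla\chi|\le C/r$. By \eqref{neu},
\[
2\pi\int\eta v_2=-\int\nabla(N+\psi_0)\cdot\nabla(\chi v_2).
\]
From \eqref{energy}, \eqref{local} and \eqref{koebe} we have
\[
\int_{\Om\setminus B(w,r/2)}|\nabla(N+\psi_0)|^2\le2\pi\beta+C,\qquad
\int_{\Om\cap B(w,r)\setminus B(w,r/2)}|\nabla N|^2\le2\pi\ln6 .
\]
We use the first bound for the term with $\chi\nabla v_2$, and the second for the term with $v_2\nabla\chi$. The result is
\begin{equation}\label{v2}
\int\eta v_2\le\Big(\sqrt{\beta/2\pi}+C\Big)\|\nabla v_2\| .
\end{equation}

It suffices to take nonnegative functions in \eqref{res}, and $\beta=O(n)$ by \eqref{dual}. So \eqref{v1}, \eqref{v2} and the Cauchy--Schwarz inequality give
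\[
R_\ep^s\le\frac\beta{2\pi}+\frac1\pi\ln\frac\ep{\cp E_\ep}+O(\sqrt n).
\]
Inserting \eqref{beta}, we arrive at
\begin{equation}\label{upper}
\pi R_\ep\le\pi R_\ep^s\le\ln\frac1{\cp E_\ep}-\pi M_\ep+(8+o(1))\Lambda .
\end{equation}
With Lemmas \ref{lem:res} and \ref{lem:start}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $\Om$ be any bounded planar domain. For almost every $x^*\in\p\Om$, every $x\in\Om$ and all sufficiently small $\ep$,
\[
(1-o(1))\frac{|\Om|}{2\pi}\ln\frac1{\cp E_\ep}\le u_\ep(x)\le
\frac{|\Om|}{\pi}\Big(\ln\frac1{\cp E_\ep}-\pi M_\ep+9\Lambda(\ep)\Big).
\]
The same inequalities hold for $u_\ep^s$.
\end{theorem}

The lower bound is elementary and holds at every boundary point whose targets have positive capacity. The upper bound needs the exceptional set, since it fails at the vertex of a convex corner.

\subsection{Extension domains}

Suppose now that there is a bounded extension operator $H^1(\Om)\to H^1(\R^2)$. This holds for all uniform domains \cite{Jo}, including Lipschitz domains, snowflakes and many infinitely connected domains. Rellich's theorem and truncation give the Poincar\'e inequality
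\begin{equation}\label{poin}
\Big\|v-\int\eta v\Big\|\le C\|\nabla v\|,\qquad v\in\cD .
\end{equation}
So every $v\in\cD$ has an extension to the plane with Dirichlet integral at most $C\|\nabla v\|^2$. Applying \eqref{poin} to $g$, we get for either target
\begin{equation}\label{uR}
u(0)=|\Om|R+O(\sqrt R).
\end{equation}

We shall use Teichm\"uller's estimate \cite[Section 7]{Vu}. Suppose that two continua have diameters at least $d$ and are at distance at most $h$. Then a function on the plane that equals $0$ near one and $1$ near the other has Dirichlet integral at least $\kappa(h/d)$. Here $\kappa$ is a fixed function with $\kappa(m)\ge c_0/\ln(2+m)$ and $\kappa(m)\to\infty$ as $m\to0$.

Let the continua be curves in $\Om$, and suppose that, for some $y$, we have $N_y\le a$ near the first and $N_y\ge b>a$ near the second. Extending $\min(\max(N_y,a),b)$ to the plane and using \eqref{energy}, we find
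\begin{equation}\label{teich}
b-a\le\frac{C}{\kappa(h/d)},
\end{equation}
with $C$ independent of $y$.

Take first $y=w$ and $b=\beta-\ln24$. By \eqref{local}, $N_w\ge b$ in $\Om\cap B(w,r)$. Since $\Om$ is connected, this set contains a curve of diameter $r/2$. If $z\in\Om\cap B(x^*,\ep)$ and $N_w(z)<a<b$, then by \eqref{conn} a curve joins $z$ to $0$ in $\{N_w<a\}$. So \eqref{teich}, with $d=r/2$ and $h=2\ep$, shows that
\[
N_w\ge b':=\beta-C\ln n\quad\text{in }\Om\cap B(x^*,\ep).
\]
If $b'>1$, then $v=\min(b',(b'-N_w)_+)$ belongs to the space $V_0$ of the full target. It satisfies $\int\eta v\ge b'-1$ by \eqref{koebe}, and $\|\nabla v\|^2\le2\pi b'$ by \eqref{energy}. Hence $2\pi R_\ep\ge b'-2$, which is trivially true if $b'\le1$. By \eqref{beta},
\begin{equation}\label{lower}
\pi R_\ep\ge n-\pi M_\ep-(8+o(1))\Lambda .
\end{equation}

Next fix $y\in\Om\setminus\{0\}$. Suppose that $z_1,z_2\in\Om\cap B(x^*,\ep)$ and $N_y(z_1)<a<b<N_y(z_2)$. Join $z_1$ to $0$ and $z_2$ to $y$ by \eqref{conn}. Then \eqref{teich} applies with $d$ fixed and $h=2\ep$. So the oscillation of $N_y$ on $\Om\cap B(x^*,\ep)$ tends to $0$, and $N_y$ has a limit $N_y(x^*)$. By Lemma \ref{lem:start}, $u(y)-u(0)$ converges to
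\begin{equation}\label{Phi}
\Phi(y,x^*)=\frac1{2\pi}\int\big(N_y-N_y(x^*)\big).
\end{equation}
We set $\Phi(0,x^*)=0$. Collecting \eqref{upper}, \eqref{uR} and \eqref{lower}, we obtain the next statement.

\begin{theorem}\label{thm:ext}
Let $\Om$ be a bounded extension domain of any connectivity. Suppose that its boundary is uniformly perfect, that is, $\cp E_\ep\ge c_0\ep$ for all $x^*\in\p\Om$ and $\ep<1$. Then, for almost every $x^*$ and every $x\in\Om$,
\begin{equation}\label{law}
u_\ep(x)=\frac{|\Om|}{\pi}\Big(\ln\frac2\ep-\pi M_\ep+\theta_\ep\Big)+\Phi(x,x^*)+o(1),
\end{equation}
where $\theta_\ep$ is independent of $x$ and $|\theta_\ep|\le9\Lambda(\ep)$ for small $\ep$.
\end{theorem}

For a smooth domain, $\Phi$ differs from the corrector in \eqref{classical} by a constant, because both describe the limit of $u_\ep(x)-u_\ep(0)$. If $x^*$ lies on a boundary component that is not a point, the curves defining $M_\ep$ have lengths bounded below, so $M_\ep$ is bounded. The new term therefore matters only at point components.

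\subsection{Countably connected domains}

Suppose now only that $\widehat\C\setminus\Om$ has at most countably many components. Countable sets are polar, so almost surely $x^*$ lies in a component $\Gamma$ that is not a point. Fix such a component, and a conformal map $f$ of the upper half-plane $\Hp$ onto $\widehat\C\setminus\Gamma$. The process $f^{-1}(X_t)$, run until $X$ hits $\Gamma$, is a time-changed Brownian motion. It converges to a point $\zeta\in\R$ whose law is absolutely continuous. Put
\[
I_s=\{z\in\Om:|f^{-1}(z)-\zeta|<s\},\qquad\sigma_s=f\big(\Hp\cap\p B(\zeta,s)\big),\qquad\delta_\ep=\diam f^{-1}(D_\ep).
\]

\begin{lemma}\label{lem:cuts}
Almost surely on $\{x^*\in\Gamma\}$, the following hold for small $\ep$ and $h$.
\begin{itemize}
\item[\rm(a)] $\delta_\ep\le\ep e^{7\Lambda(\ep)}$, and $D_\ep\subset I_s$ for $s>\delta_\ep$.
\item[\rm(b)] $|I_h|\le Ch$.
\item[\rm(c)] For each smooth function $v$ on $I_{2h}$ there is $s\in(h,2h)$ with $\sigma_s\subset\Om$ and $(\osc_{\sigma_s}v)^2\le C\int_{I_{2h}}|\nabla v|^2$.
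\end{itemize}
\end{lemma}

\begin{proof}
(a) The inclusion holds because $\zeta$ is in the closure of $f^{-1}(D_\ep)$. Let $f_1=f$ if $\infty\in\Gamma$, and otherwise let $f_1=1/(f-z_0)$ for a fixed $z_0\in\Gamma$. Then $f_1$ is holomorphic and univalent, and almost surely $\diam f_1(f^{-1}(D_\ep))\le C\ep$.

We use two classical facts. First, if $\phi$ is holomorphic and univalent in the unit disk and $Y$ is a subdomain of the disk, then $\diam\phi(Y)\ge c_0|\phi'(0)|(\diam Y)^2$; see \cite[Chapter 11]{Po1}. This shows that $\delta=\delta_\ep$ tends to $0$. A M\"obius map of $\Hp$ onto the disk that sends $\zeta+i\delta$ to $0$ takes $f^{-1}(D_\ep)$ to a set of diameter at least $1/2$. So the same fact gives
\[
\delta|f_1'(\zeta+i\delta)|\le C\ep .
\]
Second, by Makarov's law of the iterated logarithm \cite{Ma}, \cite[Chapter 8]{Po2}, for almost every $\zeta$,
\[
\big|\ln|f_1'(\zeta+i\delta)|\big|\le(6+o(1))\Lambda(\delta).
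\]
If $\delta>\ep$, then $\Lambda(\delta)\le\Lambda(\ep)$, and (a) follows.

(b) The image of area measure on $\Om$ under $\re f^{-1}$ is a finite measure on $\R$. Its upper density is finite at almost every $\zeta$.

(c) Let $O=\Hp\setminus f^{-1}(\Om)$. Let $q(z)$ be the probability that Brownian motion from $z\in\Hp$ meets $O$ at a positive time before it reaches $\R$. This is a bounded superharmonic function. On $\{x^*\in\Gamma\}$ the path $f^{-1}(X_t)$ never meets $O$, so $q$ tends to $0$ along it, by L\'evy's zero--one law. By the theorems of Fatou, Littlewood and Doob \cite{Do}, the Brownian limit and the normal limit of a bounded superharmonic function agree almost surely. Hence $q(\zeta+ih)\to0$.

Hall's lemma \cite[Chapter 12]{Du} states that $q(\zeta+ih)$ is at least $2/3$ of the harmonic measure in $\Hp$, seen from $ih$, of the set $\{|z-\zeta|:z\in O\}$. So the radii $s\in(h,2h)$ with $\sigma_s\not\subset\Om$ have measure $o(h)$. For the other radii, the Cauchy--Schwarz inequality gives
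\[
(\osc_{\sigma_s}v)^2\le\pi s\int_{\Hp\cap\p B(\zeta,s)}|\nabla(v\circ f)|^2\,|dz| .
\]
Averaging over them proves (c).
\end{proof}

Fix $s_0$ so small that $I_{s_0}$ misses $B(0,1)$, and put $L=\ln(s_0/\delta_\ep)$. The function
\begin{equation}\label{logtest}
v=\min\Big(L,\ \ln_+\frac{|f^{-1}-\zeta|}{\delta_\ep}\Big)
\end{equation}
vanishes on $D_\ep$, equals $L$ on $B(0,1)$, and has $\|\nabla v\|^2\le\pi L$. Hence $\pi R^s_\ep\ge L$. On the other hand, $\p\Gamma\subset\p\Om$ is a continuum through $x^*$. So $E_\ep$ contains a continuum of diameter at least $\ep$, and $\cp E_\ep\ge\ep/4$. By (a) and \eqref{upper},
\begin{equation}\label{Rs}
|\pi R^s_\ep-n|\le(8+o(1))\Lambda .
\end{equation}

We must now pass from the resistance to the escape time without \eqref{poin}. Let $g=\cG\eta$ for the one-sided target. By (c), there is $s\in(1/n,2/n)$ with $\sigma_s\subset\Om$ such that $g_-=\inf_{\sigma_s}g$ and $g_+=\sup_{\sigma_s}g$ differ by $O(\sqrt n)$. Put $\ep'=n^{-2}$. By (a), $D_\ep\subset D_{\ep'}\subset I_s$. The functions
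\[
v_-=(g_--g)_+\mathbf 1_{\Om\setminus I_s},\qquad v_+=(g-g_+)_+\mathbf 1_{\Om\setminus I_s}
\]
vanish on $\sigma_s$, so they lie in $\cD$. They belong to the spaces $V_0$ of both $D_\ep$ and $D_{\ep'}$.

Testing the equation of $g$ with $v_-$ gives $-\|\nabla v_-\|^2=\int\eta v_-\ge0$. Thus $g\ge g_-$ outside $I_s$. Testing with $v_+$ gives $\|\nabla v_+\|^2=\int\eta v_+$. By \eqref{res} and \eqref{Rs}, it follows that
\[
R^s_\ep-g_+\le\int\eta v_+\le R^s_{\ep'}=O(\ln n).
\]
So $g\ge R^s_\ep-O(\sqrt n)$ outside $I_s$, and $|I_s|=O(1/n)$ by (b). With Lemma \ref{lem:res} we conclude that
\[
u^s_\ep(0)=|\Om|R^s_\ep+O(\sqrt n).
\]

Finally, fix $y\in\Om\setminus\{0\}$. By (c), there are arbitrarily small $s$ for which $\sigma_s\subset\Om$ and $\osc_{\sigma_s}N_y$ is arbitrarily small. Testing \eqref{neu} with $(N_y-\sup_{\sigma_s}N_y)_+\mathbf 1_{I_s}$ and with $(\inf_{\sigma_s}N_y-N_y)_+\mathbf 1_{I_s}$ shows that $\osc_{I_s}N_y\le\osc_{\sigma_s}N_y$. So $N_y$ has a limit $N_y(x^*)$ along the sets $D_\ep$, and we define $\Phi$ by \eqref{Phi}. Lemma \ref{lem:start} completes the proof of the following.

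\begin{theorem}\label{thm:count}
Let $\Om$ be any bounded planar domain with at most countably many boundary components. Then, for almost every $x^*$ and every $x\in\Om$,
\[
u_\ep^s(x)=\frac{|\Om|}{\pi}\Big(\ln\frac2\ep+\theta_\ep\Big)+\Phi(x,x^*)+o(1),
\]
where $\theta_\ep$ is independent of $x$ and $|\theta_\ep|\le9\Lambda(\ep)$ for small $\ep$.
\end{theorem}

\subsection{Optimality}

The constant $|\Om|/\pi$ is attained in smooth domains. We give three further examples.

\medskip\noindent\emph{A lacunary quasidisk.} As in \cite{Ma}, let $f'(z)=\exp(a\sum_{k\ge0}z^{2^k})$ on the unit disk, with $f(0)=0$. If $a>0$ is small, then $(1-|z|^2)|f''/f'|\le1/2$. By Becker's criterion \cite{Po2}, $f$ is univalent and extends to a quasiconformal map of the plane. The image $\Om$ of the disk is a bounded quasidisk. So Theorem \ref{thm:ext} applies, with $M_\ep=0$.

Let $x^*=f(\zeta)$, $\delta=2^{-m}$ and $\ep=\delta|f'((1-\delta)\zeta)|$. Koebe's theorem and quasisymmetry give
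\[
B(\zeta,\delta/C)\subset f^{-1}(B(x^*,\ep))\subset B(\zeta,C\delta).
\]
Hence $\pi R_\ep=\ln(1/\delta)+O(1)$. The upper bound comes from Lemma \ref{lem:disk} applied to $v\circ f$, and the lower bound from a test function as in \eqref{logtest}. By \eqref{uR},
\[
\theta_\ep=\ln|f'((1-\delta)\zeta)|+O(\sqrt m)=a\sum_{k\le m}\cos(2^k\arg\zeta)+O(\sqrt m).
\]
For almost every $\zeta$, the last sum divided by $\sqrt{m\ln\ln m}$ has upper limit $1$ and lower limit $-1$ \cite{We}. In particular $n/m\to\ln2$, and $\limsup(\pm\theta_\ep/\Lambda)\ge a/\sqrt{\ln2}$ for both signs.

\medskip\noindent\emph{A Cantor set.} Let $\Om=B(0,6)\setminus K$, where $K\subset[4,5]$ is the middle-third Cantor set. The boundary is uniformly perfect, and $K$ has positive harmonic measure. Since $K$ has zero length, $H^1(\Om)=H^1(B(0,6))$, and $\Om$ is an extension domain.

On compact subsets of a disk, the Neumann kernel is $-\frac1{2\pi}\ln|z-\xi|+O(1)$. So the proof of Lemma \ref{lem:disk} gives
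\begin{equation}\label{interior}
\Big(\int\eta v\Big)^2\le\Big(\frac1{2\pi}\ln\frac1{\cp E}+C\Big)\int_{B(0,6)}|\nabla v|^2
\end{equation}
whenever $v\in H^1(B(0,6))$ vanishes near a compact set $E\subset[4,5]$. By Lemmas \ref{lem:res} and \ref{lem:start}, $u_\ep\sim|\Om|n/2\pi$ for $x^*\in K$. Here $u^s_\ep=u_\ep$, and \eqref{law} shows that $M_\ep\sim n/2\pi$ almost everywhere on $K$.

\medskip\noindent\emph{A perforated wall.} Let $\Om=B(0,6)\setminus K$, where $K$ is now $[4,5]$ with disjoint open intervals $J_1,J_2,\dots$ removed. We choose their union dense and their lengths $\ell_j\le e^{-j^2}$. Then $K$ has positive length. For $x^*\in K$ the set $\Om\cap B(x^*,\ep)$ is connected, so $u^s_\ep=u_\ep$.

Lebesgue almost every $x^*\in K$ is a density point of $K$, so that $\cp E_\ep\ge\ep/4$ for small $\ep$. By the Borel--Cantelli lemma, it also satisfies $\dist(x^*,J_j)\ge\sqrt{\ell_j}$ for all large $j$. Comparison with the upper half-disk shows that such points form a set of positive harmonic measure. Fix one of them.

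A sufficiently short curve in $\Om$ that winds about $x^*$ passes through some $J_j$ with $j$ large. It then crosses the annulus of radii $\ell_j$ and $\sqrt{\ell_j}$ about the midpoint of $J_j$. Hence $M_\ep\le C+\sum_j4\pi/j^2$ is bounded.

If $v\in V_0$, one of the two half-disks bounded by the real axis carries at most half of $\|\nabla v\|^2$. The even reflection $\hat v$ of $v$ from that half-disk has Dirichlet integral at most $\|\nabla v\|^2$ and satisfies \eqref{interior} with $E=E_\ep$. Also $|\int\eta(v-\hat v)|\le C\|\nabla v\|$, by Poincar\'e's inequality in $B(0,1)$. So $R_\ep\le n/2\pi+O(\sqrt n)$, and again $u_\ep\sim|\Om|n/2\pi$.

\medskip
These examples prove the following.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[\rm(i)] There is a bounded quasidisk in which, for almost every $x^*$,
\[
\liminf_{\ep\to0}\frac{\theta_\ep}{\Lambda(\ep)}<0<\limsup_{\ep\to0}\frac{\theta_\ep}{\Lambda(\ep)} .
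\]
\item[\rm(ii)] There is an extension domain with uniformly perfect boundary in which, on a set of positive harmonic measure, $u_\ep=u_\ep^s\sim\frac{|\Om|}{2\pi}\ln\frac1\ep$. So the lower bound of Theorem \ref{thm:main} is attained, $M_\ep$ cannot be omitted from \eqref{law}, and Theorem \ref{thm:count} does not extend to uncountably connected domains.
\item[\rm(iii)] There is a bounded domain in which, on a set of positive harmonic measure, $\cp E_\ep\ge\ep/4$ for small $\ep$ and $M_\ep$ is bounded, while $u_\ep=u^s_\ep\sim\frac{|\Om|}{2\pi}\ln\frac1\ep$. So \eqref{law} does not hold in all domains, even for one-sided targets.
\end{itemize}
\end{theorem}

\section{Asymptotics of the principal eigenvalue}

The bottom of the spectrum of $-\Delta$ with the mixed boundary conditions is
\[
\lambda=\inf_{v\in V\setminus\{0\}}\frac{\|\nabla v\|^2}{\|v\|^2}.
\]
We denote it by $\lambda_\ep$ for the full target and by $\lambda_\ep^s$ for the one-sided target. If $\Om$ satisfies \eqref{poin}, then
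\[
\Big|\,\|v\|-|\Om|^{1/2}\Big|\int\eta v\Big|\,\Big|\le C\|\nabla v\| .
\]
By \eqref{res}, this gives $\lambda^{-1}=|\Om|R+O(\sqrt R)$. The estimates \eqref{upper}, \eqref{lower} and \eqref{Rs}, together with Lemma \ref{lem:res}, now yield the following.

\begin{theorem}
Let $\Om$ be a bounded planar domain that satisfies the Poincar\'e inequality \eqref{poin}. For almost every $x^*$,
\[
\pi-o(1)\le|\Om|\,\lambda_\ep\ln\frac1{\cp E_\ep}\le2\pi+o(1).
\]
Under the hypotheses of Theorem \ref{thm:ext},
\[
\frac1{\lambda_\ep}=\frac{|\Om|}\pi\Big(\ln\frac1\ep-\pi M_\ep+O(\Lambda(\ep))\Big).
\]
If instead $\Om$ is countably connected, then $1/\lambda^s_\ep=\frac{|\Om|}{\pi}\ln\frac1\ep+O(\Lambda(\ep))$.
\end{theorem}

\section{Conclusion}

We have shown that the constant $|\Om|/\pi$ in the narrow escape law does not come from smoothness. At almost every boundary point it gives an upper bound in all bounded planar domains, and it is exact for one-sided targets in all countably connected ones. Roughness adds a term of order $\Lambda(\ep)$ that does not depend on the starting point. This term can oscillate without bound, so the remainder $O(\ep)$ of \eqref{classical} has no analogue in this generality. Loops around the target shorten the escape time, by at most a factor of two at leading order.

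We do not claim that the constant $9$ is optimal. For simply connected domains, finding the best constant is closely tied to finding the best constant in Makarov's law. We have not treated a force field.

\begin{thebibliography}{99}\small

\bibitem{AB} L. Ahlfors and A. Beurling, Conformal invariants and function-theoretic null-sets, Acta Math. 83 (1950), 101--129.

\bibitem{AKKL} H. Ammari, K. Kalimeris, H. Kang and H. Lee, Layer potential techniques for the narrow escape problem, J. Math. Pures Appl. 97 (2012), 66--84; arXiv:1003.2275.

\bibitem{CC} C. Caginalp and X. Chen, Analytical and numerical results for an escape problem, Arch. Ration. Mech. Anal. 203 (2012), 329--342.

\bibitem{CLNV} L. Carillo, T. Leli\`evre, T. Normand and U. Vaes, A spectral approach to the narrow escape problem in two-dimensional domains, arXiv:2608.05007.

\bibitem{CF} X. Chen and A. Friedman, Asymptotic analysis for the narrow escape problem, SIAM J. Math. Anal. 43 (2011), 2542--2563.

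\bibitem{DLNN} L. Delande, T. Leli\`evre, B. Nectoux and T. Normand, The two-dimensional narrow escape problem with deterministic initial condition: mean escape time and escape location probabilities, arXiv:2610.32829.

\bibitem{Do} J. L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GS} P. R. Garabedian and M. Schiffer, Identities in the theory of conformal mapping, Trans. Amer. Math. Soc. 65 (1949), 187--238.

\bibitem{Gr} D. S. Grebenkov, Universal formula for the mean first passage time in planar domains, Phys. Rev. Lett. 117 (2016), 260201.

\bibitem{HS} D. Holcman and Z. Schuss, The narrow escape problem, SIAM Rev. 56 (2014), 213--257.

\bibitem{Jo} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

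\bibitem{JW} P. W. Jones and T. H. Wolff, Hausdorff dimension of harmonic measures in the plane, Acta Math. 161 (1988), 131--144.

\bibitem{Ly} T. Lyons, A synthetic proof of Makarov's law of the iterated logarithm, Bull. London Math. Soc. 22 (1990), 159--162.

\bibitem{Ma} N. G. Makarov, On the distortion of boundary sets under conformal mappings, Proc. London Math. Soc. 51 (1985), 369--384.

\bibitem{Ne} Z. Nehari, \emph{Conformal Mapping}, McGraw-Hill, 1952.

\bibitem{PWPK} S. Pillay, M. J. Ward, A. Peirce and T. Kolokolnikov, An asymptotic analysis of the mean first passage time for narrow escape problems. Part I: Two-dimensional domains, Multiscale Model. Simul. 8 (2010), 803--835.

\bibitem{Po1} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{Po2} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Sch} M. Schiffer, The span of multiply connected domains, Duke Math. J. 10 (1943), 209--216.

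\bibitem{SSH} A. Singer, Z. Schuss and D. Holcman, Narrow escape, Part III: Non-smooth domains and Riemann surfaces, J. Stat. Phys. 122 (2006), 491--509.

\bibitem{Vu} M. Vuorinen, \emph{Conformal Geometry and Quasiregular Mappings}, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem{We} M. Weiss, The law of the iterated logarithm for lacunary trigonometric series, Trans. Amer. Math. Soc. 91 (1959), 444--469.

\end{thebibliography}
\end{document}
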